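\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ind{\operatorname{ind}}
\newcommand\wind{\operatorname{wind}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\rank{\operatorname{rank}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
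\newcommand\sinpr[2]{\langle{#1,#2}\rangle_\sigma}

\title{The argument principle for the Witten index of an almost normal Toeplitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a winding number formula for the Witten index of every Toeplitz operator with trace class self-commutator.
The key fact is that the harmonic extension of the symbol takes almost every value only finitely many times, and that the signed count of the preimages is the principal function.
It follows that the principal functions of Toeplitz operators are exactly the integer-valued integrable functions with compact support.
We also show that every symbol of bounded variation gives a trace class self-commutator, and we obtain a principal value formula for such symbols with no assumption on the zero set.
\end{abstract}

\section{Introduction}
If $f$ is a continuous function on the unit circle $\T$ and $\lambda\notin f(\T)$, the Fredholm index of the Toeplitz operator $T_f-\lambda$ is $-\wind(f,\lambda)$, where $\wind$ stands for the winding number.
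Let $\tf$ be the harmonic extension of $f$ to the unit disk $\D$, and let $J_f$ be its Jacobian.
For smooth $f$ and almost every $\lambda$, the argument principle identifies the winding number with
\begin{equation}\label{N}
N_f(\lambda)=\sum_{z\in\D,\ \tf(z)=\lambda}\sgn J_f(z).
\end{equation}

For a bounded operator $T$ that need not be Fredholm, a substitute for the index is the Witten index
$$\ind_W T=\lim_{s\to+\infty}\Tr(e^{-sT^*T}-e^{-sTT^*})$$
(see \cite{GS1988}).
The operator under the trace is trace class if and only if $T$ is almost normal, which means that $[T^*,T]$ is trace class.
Izumi \cite[Theorem 3.2]{I2025} proved
\begin{equation}\label{Izumi}
\ind_W T_f=\frac{-1}{2\pi i}\,\mathrm{p.v.}\int_\T\frac{f'(t)}{f(t)}dt
\end{equation}
for absolutely continuous $f$ in the Sobolev space $W_2^{1/2}(\T)$ with finitely many zeros, assuming that near each zero $t_j$ the function $(t-t_j)f'(t)/f(t)$ is $C^1$ and $|f(t)|^2$ is a positive power of $|t-t_j|$ times a positive $C^1$ function.
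Our aim is a formula that assumes nothing but the almost normality of $T_f$.

The Witten index of an almost normal operator is governed by its Pincus principal function (see \cite{CP1977}, \cite{HH1973}, and \cite[p.244]{MP1989}), so the question is how to read this function off from the symbol.
The closest earlier result is due to Sugahara \cite[Theorem 4.2]{Su2026}.
He showed that the principal function of an almost normal $T_f$ is the weak$^*$ limit, in the space of measures, of the winding number functions of the Poisson means $f_r$.
He identified it with (\ref{N}) under the extra assumption $J_f\in L^1(\D)$, which can fail (Example \ref{rough}).
In general, weak$^*$ convergence does not tell us whether the sum (\ref{N}) makes sense, or whether the limit is integer-valued.
Principal functions are known to be integer-valued for subnormal operators, by a theorem of Carey and Pincus \cite{CP1981}, but they need not be so even for hyponormal operators (see \cite{MP1989}).

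We show that for every $f\in L^\infty(\T)$ with $T_f$ almost normal, the sum (\ref{N}) is finite for almost every $\lambda$, the function $N_f$ is integrable, and $\wind(f_r,\cdot)$ converges to $N_f$ both almost everywhere and in $L^1$ (Theorem \ref{AP}).
As a consequence,
\begin{equation}\label{main}
\ind_W T_f=-\lim_{s\to+\infty}\frac{s}{\pi}\int_\C e^{-s|w|^2}N_f(w)dA(w),
\end{equation}
where each side exists if and only if the other does (Theorem \ref{Witten}).
In particular, $\ind_W(T_f-\lambda)$ exists and equals the integer $-N_f(\lambda)$ for almost every $\lambda$, even inside the essential spectrum.
The main new ingredient is the inequality
$$\operatorname{Area}\tf(\D)\leq c\,\|[T_f^*,T_f]\|_1$$
with an absolute constant $c$, together with a version of it near the boundary (Theorem \ref{area}).

Section 2 collects the trace formulae and approximation lemmas that we need.
In Section 3 we prove the area inequality and the argument principle, and in Section 4 we derive (\ref{main}).

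In Section 5 we show that $T_f$ is almost normal for every $f$ of bounded variation, continuous or not.
For all such $f$, Eq.(\ref{Izumi}) holds as soon as the principal value, taken along the curve traced by $f$, exists (Theorem \ref{BV}).
This contains Izumi's theorem, and it needs neither the Sobolev condition nor his conditions on the zeros.
It also shows that smooth symbols realize every real number as a Witten index, which answers \cite[Problem 3.5]{I2025}.

In Section 6 we prove that every integer-valued integrable function with compact support is of the form $N_f$ (Theorem \ref{realize}).
Thus our description is complete.
We also see there that the Gaussian means in (\ref{main}) cannot be replaced by a principal value if the criterion is to remain necessary and sufficient.

\section{Preliminaries}
\subsection{Notation}
We identify $\T=\R/2\pi\Z$ with $\partial\D$ and write $m$ for its normalized Lebesgue measure.
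The area measure of $\C$ is $dA$, and $|E|$ is the outer area of a set $E\subset\C$.
The trace class is $S_1$, its norm is $\|\cdot\|_1$, and $s_1(K)\geq s_2(K)\geq\cdots$ are the singular values of a compact operator $K$.

The Hardy space $H^2$ has the orthonormal basis $e_j(t)=e^{ijt}$, $j\geq0$.
For $f\in L^\infty(\T)$, the Toeplitz operator $T_f$ is the compression to $H^2$ of multiplication by $f$.
We put $S=T_{e_1}$ and
$$C_f=[T_f^*,T_f]=T_f^*T_f-T_fT_f^*.$$
We write the harmonic extension as $\tf=F+\overline{G}$, where
$$F(z)=\sum_{n\geq0}a_nz^n,\quad G(z)=\sum_{n\geq1}b_nz^n,\quad a_n=\hat f(n),\quad b_n=\overline{\hat f(-n)}.$$
Then $J_f=|F'|^2-|G'|^2$.
For $0<r<1$ we set $f_r(t)=\tf(re^{it})$.

The Sobolev space $W_2^{1/2}(\T)$ has the norm $\|f\|_{W_2^{1/2}}^2=\|f\|_{L^2}^2+\mathcal{E}(f)$, where
\begin{equation}\label{energy}
\mathcal{E}(f)=\sum_{n\in\Z}|n||\hat f(n)|^2=\int_{\T^2}\frac{|f(\zeta)-f(\zeta')|^2}{|\zeta-\zeta'|^2}dm(\zeta)dm(\zeta').
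\end{equation}

\subsection{The Helton-Howe formula and the Krein formula}
Hankel operators with smooth symbols are trace class.
Hence
\begin{equation}\label{semi}
T_{ab}-T_aT_b\in S_1,\quad T_{ab}-T_bT_a\in S_1\qquad(a\in C^\infty(\T),\ b\in L^\infty(\T)).
\end{equation}
We also use the following two facts from \cite[Section 2.2]{I2025}:
\begin{equation}\label{Sob}
\|[T_a,T_b]\|_1\leq\|a\|_{W_2^{1/2}}\|b\|_{W_2^{1/2}}\qquad(a,b\in W_2^{1/2}(\T)\cap L^\infty(\T)),
\end{equation}
\begin{equation}\label{HH}
\Tr[T_a,T_b]=\frac{1}{2\pi i}\int_\T a(t)b'(t)dt\qquad(a,b\in C^\infty(\T)).
\end{equation}
Trace class perturbations of the two entries do not change the trace of a commutator.

For $f\in C^\infty(\T)$, the function $\wind(f,\cdot)$ is integrable, and Green's formula
\begin{equation}\label{Green}
\int_\T f^*\omega=\int_\C\wind(f,\cdot)\,d\omega
\end{equation}
holds for every smooth 1-form $\omega$ on $\C$.
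For a polynomial $p$ in $w$ and $\overline{w}$, let $p(T)$ be obtained by substituting $T$ and $T^*$, in any fixed order within each monomial.
From (\ref{semi}), (\ref{HH}) and (\ref{Green}) we get
\begin{equation}\label{HHsmooth}
\Tr[p(T_f),q(T_f)]=\frac{1}{2\pi i}\int_\C\wind(f,\cdot)\,dp\wedge dq\qquad(f\in C^\infty(\T)).
\end{equation}
The principal function of an almost normal operator is the compactly supported integrable function that plays the role of $\wind(f,\cdot)$ in this formula.

Let $A$ and $B$ be bounded self-adjoint operators with $A-B\in S_1$.
Krein's theorem (see \cite{BY1993}) gives a real, compactly supported $\xi_{A,B}\in L^1(\R)$ with
\begin{equation}\label{Krein}
\Tr(\varphi(A)-\varphi(B))=\int_\R\varphi'(x)\xi_{A,B}(x)dx\qquad(\varphi\in C^\infty(\R)).
\end{equation}
It is determined by the case of polynomial $\varphi$, and it satisfies
\begin{equation}\label{xi}
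\|\xi_{A,B}\|_{L^1}\leq\|A-B\|_1,\quad|\xi_{A,B}|\leq\rank(A-B),\quad\xi_{A,B}=\xi_{A,Z}+\xi_{Z,B}
\end{equation}
for any self-adjoint $Z$ with $A-Z\in S_1$.

\subsection{Approximation of the symbol}
The computations in this subsection come from \cite[Section 4.2]{Su2026}, where Lemma \ref{Poisson} is stated with weak convergence.
We use the standard fact that $A_nKB_n^*\to AKB^*$ in $S_1$ if $K\in S_1$ and the bounded sequences $A_n$ and $B_n$ converge strongly to $A$ and $B$.

Put $C_{jk}=\langle C_fe_k,e_j\rangle$.
Multiplying the Toeplitz matrices gives
\begin{equation}\label{entries}
C_{jk}=\sum_{n\geq1}\left(a_{j+n}\overline{a_{k+n}}-b_{j+n}\overline{b_{k+n}}\right),
\end{equation}
and so
\begin{equation}\label{disp}
C_{jk}-C_{j+1,k+1}=a_{j+1}\overline{a_{k+1}}-b_{j+1}\overline{b_{k+1}}.
\end{equation}

\begin{lemma}\label{Poisson}
If $T_f$ is almost normal, then $\|C_{f_r}-C_f\|_1\to0$ as $r\to1$.
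\end{lemma}

\begin{proof}
By (\ref{entries}) and (\ref{disp}), the $(j,k)$ entry of $C_{f_r}$ is
$$\sum_{n\geq0}r^{j+k+2n+2}(C_{j+n,k+n}-C_{j+n+1,k+n+1}).$$
With $D_re_j=r^je_j$, summation by parts gives
$$C_{f_r}=r^2D_r\Big(C_f-(1-r^2)\sum_{n\geq1}r^{2n-2}S^{*n}C_fS^n\Big)D_r.$$
Since $S^{*n}\to0$ strongly, we have $\|S^{*n}C_fS^n\|_1\to0$, and the Abel means of this sequence tend to $0$ as well.
As $D_r\to1$ strongly, the lemma follows.
\end{proof}

\begin{lemma}\label{cont}
Let $f,h_1,h_2,\dots$ be uniformly bounded symbols of almost normal Toeplitz operators.
If $h_n\to f$ a.e. and $\|C_{h_n}-C_f\|_1\to0$, then for all polynomials $p$ and $q$,
$$\lim_{n\to\infty}\Tr[p(T_{h_n}),q(T_{h_n})]=\Tr[p(T_f),q(T_f)].$$
\end{lemma}

\begin{proof}
By the Leibniz rule, $[p(T),q(T)]$ is a fixed linear combination of terms $A[T^*,T]B$, where $A$ and $B$ are words in $T$ and $T^*$.
Since $T_{h_n}\to T_f$ and $T_{h_n}^*\to T_f^*$ strongly, each term converges in $S_1$.
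\end{proof}

\section{The argument principle}
\subsection{The area of the range of the harmonic extension}
In this subsection we fix $f\in L^\infty(\T)$ with $T_f$ almost normal.
By the spectral theorem,
$$C_f=\sum_l\sigma_l\langle\,\cdot\,,x_l\rangle x_l,\qquad\sigma_l=\pm1,\qquad\sum_l\|x_l\|^2=\|C_f\|_1,$$
with $x_l\in H^2$.
The holomorphic function $\bx(z)=(x_l(z))_l$ belongs to the $\ell^2$-valued Hardy space, and $\|\bx\|_{H^2}^2=\|C_f\|_1$.
For $\alpha,\beta\in\ell^2$, put $\sinpr{\alpha}{\beta}=\sum_l\sigma_l\alpha_l\overline{\beta_l}$, so that $|\sinpr{\alpha}{\beta}|\leq\|\alpha\|\|\beta\|$.
Then $\sum_{j,k}C_{jk}z^j\overline{w}^k=\sinpr{\bx(z)}{\bx(w)}$.
Multiplying (\ref{disp}) by $z^{j+1}\overline{w}^{k+1}$ and summing, we obtain
\begin{multline}\label{kernel}
(F(z)-F(0))\overline{(F(w)-F(0))}-G(z)\overline{G(w)}\\
=\sinpr{z\bx(z)}{w\bx(w)}-\sinpr{\bx(z)-\bx(0)}{\bx(w)-\bx(0)}.
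\end{multline}
Near a boundary point, the two terms on the right nearly cancel after we take differences in $z$ and $w$.
This forces the image of $\tf$ to be thin there.

\begin{lemma}\label{thin}
Let $\Omega\subset\D$, $\zeta\in\partial\D$, and $\ell,M,\delta\geq0$.
Suppose that
$$|z-\zeta|\leq\ell,\qquad\|\bx(z)\|\leq M,\qquad\|\bx(z)-\bx(z')\|\leq\delta$$
for all $z,z'\in\Omega$.
Then $|\tf(\Omega)|\leq24\,\ell M(\delta+\ell M)$.
\end{lemma}

\begin{proof}
Let $z_0,z_1,z_2\in\Omega$.
For $j=1,2$, put
$$A_j=F(z_j)-F(z_0),\qquad B_j=G(z_j)-G(z_0),$$
$$\bd_j=\bx(z_j)-\bx(z_0),\qquad\bv_j=(z_j-\zeta)\bx(z_j)-(z_0-\zeta)\bx(z_0).$$
Then $z_j\bx(z_j)-z_0\bx(z_0)=\zeta\bd_j+\bv_j$, with $\|\bd_j\|\leq\delta$ and $\|\bv_j\|\leq2\ell M$.
Add (\ref{kernel}) at $(z_j,z_k)$ and $(z_0,z_0)$, and subtract it at $(z_j,z_0)$ and $(z_0,z_k)$.
The result is
$$K_{jk}:=A_j\overline{A_k}-B_j\overline{B_k}=\sinpr{\zeta\bd_j+\bv_j}{\zeta\bd_k+\bv_k}-\sinpr{\bd_j}{\bd_k}.$$
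Since $|\zeta|=1$, the terms $\sinpr{\bd_j}{\bd_k}$ cancel, and
$$|K_{jk}|\leq\kappa:=4\ell M(\delta+\ell M).$$
Expanding both sides, one checks the identities
\begin{align*}
|A_1B_2-B_1A_2|^2&=|K_{12}|^2-K_{11}K_{22},\\
\im\Big((A_1+\overline{B_1})\overline{(A_2+\overline{B_2})}\Big)&=\im K_{12}+\im(A_1B_2-B_1A_2).
\end{align*}
As $A_j+\overline{B_j}=\tf(z_j)-\tf(z_0)$, the triangle with vertices $\tf(z_0),\tf(z_1),\tf(z_2)$ has area at most $(1+\sqrt2)\kappa/2\leq3\kappa/2$.

Choose a triangle of maximal area with vertices in the closure of $\tf(\Omega)$.
If it is degenerate, $\tf(\Omega)$ lies on a line.
Otherwise, maximality implies that $\tf(\Omega)$ lies in the triangle having these three vertices as the midpoints of its sides.
That triangle is four times as large, so $|\tf(\Omega)|\leq6\kappa$.
\end{proof}

We now cover the disk by sets to which the lemma applies, using the usual stopping time argument for the nontangential maximal function.

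\begin{theorem}\label{area}
There is an absolute constant $c$ such that
$$|\tf(\D)|\leq c\|C_f\|_1$$
whenever $T_f$ is almost normal.
Moreover,
\begin{equation}\label{annulus}
\lim_{r\to1}\big|\tf(\{r\leq|z|<1\})\big|=0.
\end{equation}
\end{theorem}

\begin{proof}
If $C_f=0$, Lemma \ref{thin} with $M=\delta=0$ gives $|\tf(\D)|=0$.
Otherwise we may rescale $f$ so that $\|C_f\|_1=1$.
Below, $c_1,c_2,c_3$ are absolute constants.

Let $0<\eta\leq1$.
Write $\bx=\bp+\by$, where $\bp$ is an $\ell^2$-valued polynomial and $\|\by\|_{H^2}\leq\eta$.
Put $L=\sup_\D\|\bp'\|$ and
$$h(z)=2+\|\bx(z)\|+\eta^{-1}\|\by(z)\|.$$
For $z\in\D$, let $I_z$ be the half-open dyadic arc of $\partial\D$ with
$$z\in|z|I_z,\qquad m(I_z)/2<1-|z|\leq m(I_z),$$
and let $h^*(\zeta)=\sup\{h(z);\ \zeta\in I_z\}$.
If $\zeta\in I_z$, then $|z-\zeta|\leq(1+4\pi)(1-|z|)$.
Also, $h$ is dominated by the Poisson integral of its boundary function, whose $L^2$ norm is at most $4$.
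The nontangential maximal theorem \cite[Chapter I, Section 4]{G2007} therefore gives $\|h^*\|_{L^2}\leq c_1$.

Fix $n\geq0$, and let $\mathbb{A}_n=\{1-2^{-n}\leq|z|<1\}$.
For $k\geq0$, let $\mathcal{I}_k$ be the set of maximal arcs among the $I_z$ with $z\in\mathbb{A}_n$ and $h(z)>2^k$.
These arcs are mutually disjoint, are contained in $\{h^*>2^k\}$, and have measure at most $2^{-n}$.
Since $h\geq2$, the sets
$$\Omega_{k,I}=\{z\in\D;\ I_z\subset I,\ h(z)\leq2^{k+1}\},\qquad k\geq0,\ I\in\mathcal{I}_k,$$
cover $\mathbb{A}_n$.
Lemma \ref{thin} applies to $\Omega_{k,I}$ with any $\zeta\in I$ and
$$\ell=8m(I),\qquad M=2^{k+1},\qquad\delta=2\eta M+2\ell L.$$
It yields
$$|\tf(\Omega_{k,I})|\leq24\ell M^2\big(2\eta+\ell(2L+1)\big)\leq c_24^km(I)\big(\eta+2^{-n}(L+1)\big).$$
Since
$$\sum_{k\geq0}\sum_{I\in\mathcal{I}_k}4^km(I)\leq\sum_{k\geq0}4^km(\{h^*>2^k\})\leq\frac43\|h^*\|_{L^2}^2,$$
we conclude that
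$$|\tf(\mathbb{A}_n)|\leq c_3\big(\eta+2^{-n}(L+1)\big).$$
The choice $n=0$, $\eta=1$, $\bp=0$ proves the first assertion.
Letting $n\to\infty$ and then $\eta\to0$ proves the second.
\end{proof}

\subsection{Convergence of the winding numbers}
The next lemma supplies uniform integrability.
For $n=0$ it is L.~Brown's estimate recorded in \cite{HH1973}.
The idea of treating the vertical slices of a principal function as spectral shift functions comes from the Carey-Pincus theory \cite{CP1977}.

\begin{lemma}\label{UI}
For $f\in C^\infty(\T)$ and every integer $n\geq0$,
$$\int_\C\big(|\wind(f,w)|-n\big)_+dA(w)\leq\pi\sum_{k>n}s_k(C_f).$$
\end{lemma}

\begin{proof}
Write $f=u+iv$ with $u,v$ real, and put $X=T_u$, $Y=T_v$, so that $C_f=2i[X,Y]$.
For $\lambda=x+i\varepsilon$ with $x\in\R$ and $\varepsilon>0$, let
$$R=(X-\lambda)^{-1},\qquad U=(X-\overline{\lambda})R=1+2i\varepsilon R.$$
Then $U$ is unitary, $RU^*=R^*$, and $[U,Y]=-\varepsilon RC_fR$.
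Hence
\begin{equation}\label{Cayley}
Y-UYU^*=\varepsilon RC_fR^*.
\end{equation}

Let $\psi=(u-\overline{\lambda})/(u-\lambda)$.
By (\ref{semi}), we have $R-T_{1/(u-\lambda)}\in S_1$, and so $U-T_\psi\in S_1$.
Moreover $\overline{\psi}\psi'=-2\pi iP_\varepsilon(u-x)u'$, where $P_\varepsilon(t)=\pi^{-1}\varepsilon/(t^2+\varepsilon^2)$.
For a polynomial $\varphi$, Eq.(\ref{HH}) and (\ref{Green}) give
\begin{align*}
\Tr(\varphi(Y)-\varphi(UYU^*))&=\Tr[\varphi(Y)U^*,U]=\Tr[T_{\varphi(v)\overline{\psi}},T_\psi]\\
&=-\int_\T\varphi(v)P_\varepsilon(u-x)u'dt=\int_\R\varphi'(y)g_\varepsilon(x,y)dy,
\end{align*}
where
$$g_\varepsilon(x,y)=\int_\R P_\varepsilon(x'-x)\wind(f,x'+iy)dx'.$$
Thus $g_\varepsilon(x,\cdot)=\xi_{Y,UYU^*}$.

Decompose $C_f=C'+C''$ into self-adjoint operators with $\rank C'\leq n$ and $\|C''\|_1=\sum_{k>n}s_k(C_f)$.
Using (\ref{Cayley}) and (\ref{xi}) with $Z=Y-\varepsilon RC'R^*$, we get
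$$\int_\R\big(|g_\varepsilon(x,y)|-n\big)_+dy\leq\varepsilon\|RC''R^*\|_1\leq\varepsilon\Tr(|C''|R^*R).$$
By the spectral theorem for $X$, the integral of the right-hand side over $x\in\R$ is $\pi\|C''\|_1$.
Since $g_\varepsilon\to\wind(f,\cdot)$ in $L^1(\C)$ as $\varepsilon\to0$, the lemma follows.
\end{proof}

\begin{theorem}\label{AP}
Let $f\in L^\infty(\T)$, and assume that $T_f$ is almost normal.
\begin{itemize}
\item[$(1)$] For almost every $w\in\C$, the set $\tf^{-1}(w)$ is finite and $J_f$ does not vanish on it.
For such $w$, the integer $N_f(w)$ in $(\ref{N})$ equals $\wind(f_r,w)$ for all $r$ sufficiently close to $1$.
\item[$(2)$] We have $\|N_f\|_{L^1}\leq\pi\|C_f\|_1$, and $\wind(f_r,\cdot)\to N_f$ in $L^1(\C)$ as $r\to1$.
\item[$(3)$] $N_f$ is the principal function of $T_f$: for all polynomials $p$ and $q$,
$$\Tr[p(T_f),q(T_f)]=\frac{1}{2\pi i}\int_\C N_f\,dp\wedge dq.$$
\end{itemize}
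\end{theorem}

\begin{proof}
(1) By (\ref{annulus}), the set $\bigcap_{r<1}\tf(\{r\leq|z|<1\})$ has area zero.
By Sard's theorem, so does the set of critical values of $\tf$.
If $w$ is in neither set, $\tf^{-1}(w)$ is compact and discrete, hence finite.
Once the disk $|z|<r$ contains this set, the winding number of $f_r$ around $w$ is the sum of the local degrees $\sgn J_f(z)$.

(2) Let $\tau_n(K)=\sum_{k>n}s_k(K)$.
This is the distance in $S_1$ from $K$ to the operators of rank at most $n$, so $\tau_n(C_{f_r})\to\tau_n(C_f)$ by Lemma \ref{Poisson}.
Lemma \ref{UI} and Fatou's lemma show
$$\int_\C(|N_f|-n)_+dA\leq\pi\tau_n(C_f).$$
For $n=0$ this is the norm estimate.
All the functions involved vanish for $|w|>\|f\|_\infty$.
Hence, by (1) and bounded convergence, the truncation of $\wind(f_r,\cdot)$ at the levels $\pm n$ converges in $L^1$ to that of $N_f$.
Therefore
$$\limsup_{r\to1}\|\wind(f_r,\cdot)-N_f\|_{L^1}\leq2\pi\tau_n(C_f),$$
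and the right-hand side tends to $0$ as $n\to\infty$.

(3) Apply (\ref{HHsmooth}) to $f_r$, and let $r\to1$ using (2), Lemma \ref{Poisson} and Lemma \ref{cont}.
\end{proof}

\begin{example}\label{rough}
Finiteness of $\tf^{-1}(w)$ cannot be deduced from the area formula, because $J_f$ need not be integrable.
Rudin \cite{R1955} constructed $\Phi\in H^\infty$ with $\int_\D|\Phi'|dA=\infty$.
Let $f(t)=\cos t+i\re\Phi(e^{it})$.
The commutator of $S$ with any Toeplitz operator has rank at most one, so $\rank C_f\leq2$.
On the other hand $J_f=-\im\Phi'$.
This is not integrable, since harmonic conjugation preserves integrability on $\D$ \cite{HL1932}.
\end{example}

\section{The Witten index formula}
For almost normal $T_f$ and almost every $\rho>0$, we put
$$\nu_f(\rho)=\frac{1}{2\pi}\int_0^{2\pi}N_f(\rho e^{i\theta})d\theta.$$
The following lemma relates such circular means to principal values (compare \cite[Remark 2.9]{I2025}).

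\begin{lemma}\label{circ}
Let $\Gamma$ be a closed rectifiable curve.
For almost every $\rho>0$,
$$\frac{1}{2\pi}\int_0^{2\pi}\wind(\Gamma,\rho e^{i\theta})d\theta=\frac{1}{2\pi i}\int_{\Gamma\cap\{|w|>\rho\}}\frac{dw}{w}.$$
\end{lemma}

\begin{proof}
The function $z\mapsto\int_\Gamma|w-z|^{-1}|dw|$ is locally integrable on $\C$, so it is integrable on almost every circle $|z|=\rho$.
For all but countably many $\rho$, the part of $\Gamma$ on this circle has length zero.
Now insert the Cauchy integral for the winding number and apply Fubini's theorem.
The mean of $(w-\rho e^{i\theta})^{-1}$ over $\theta$ is $1/w$ for $|w|>\rho$ and $0$ for $|w|<\rho$.
\end{proof}

By this lemma and Theorem \ref{AP}(2), for every almost normal $T_f$ we have
\begin{equation}\label{nu}
\nu_f(\rho)=\lim_{r\to1}\frac{1}{2\pi i}\int_{\{|f_r|>\rho\}}\frac{f_r'(t)}{f_r(t)}dt\qquad\text{in }L^1((0,\infty),\rho\,d\rho).
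\end{equation}
Accordingly, the essential limit of $\nu_f(\rho)$ as $\rho\to0$, if it exists, is the principal value winding number of $f$ around $0$.

We can now prove the index formula.
The step from the spectral shift function to the index is a familiar Abelian argument (see \cite{GS1988}, \cite{CGPST2017}).

\begin{theorem}\label{Witten}
Let $f\in L^\infty(\T)$, and assume that $T_f$ is almost normal.
\begin{itemize}
\item[$(1)$] For every $\varphi\in C^\infty(\R)$,
$$\Tr(\varphi(T_f^*T_f)-\varphi(T_fT_f^*))=\frac1\pi\int_\C\varphi'(|w|^2)N_f(w)dA(w).$$
The Witten index of $T_f$ exists if and only if the limit in $(\ref{main})$ exists, and then $(\ref{main})$ holds.
\item[$(2)$] If the finite limit
\begin{equation}\label{disk}
a=\lim_{\rho\to0}\frac{1}{\pi\rho^2}\int_{|w|<\rho}N_f(w)dA(w)
\end{equation}
exists, then $\ind_WT_f=-a$.
This is the case if $\nu_f(\rho)$ has the essential limit $a$ as $\rho\to0$.
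\item[$(3)$] If $\nu_f$ is essentially bounded above or below near $0$, for instance if $f\in H^\infty$, then $\ind_WT_f$ exists if and only if the limit $(\ref{disk})$ does.
\item[$(4)$] At every Lebesgue point $\lambda$ of $N_f$, and hence for almost every $\lambda\in\C$,
$$\ind_W(T_f-\lambda)=-N_f(\lambda)\in\Z.$$
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $T=T_f$.
Since $(T^*T)^n-(TT^*)^n=[(T^*T)^{n-1}T^*,T]$, Theorem \ref{AP}(3) with $p=w^{n-1}\overline{w}^n$ and $q=w$ gives
$$\Tr((T^*T)^n-(TT^*)^n)=\frac1\pi\int_\C n|w|^{2n-2}N_f(w)dA(w)=\int_0^\infty nx^{n-1}\nu_f(\sqrt x)dx.$$
Thus $\xi:=\xi_{T^*T,TT^*}$ equals $\nu_f(\sqrt x)$ for $x>0$ and vanishes for $x<0$.
The trace formula now follows from (\ref{Krein}), and $\varphi(x)=e^{-sx}$ gives (\ref{main}).

(2) Let $\mu(x)=x^{-1}\int_0^x\xi(y)dy$.
This is the mean of $N_f$ over the disk $|w|^2<x$.
Integration by parts gives
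$$-\Tr(e^{-sT^*T}-e^{-sTT^*})=s\int_0^\infty e^{-sx}\xi(x)dx=\int_0^\infty ye^{-y}\mu(y/s)dy.$$
If $\mu(x)\to a$ as $x\to0$, then $\mu$ is bounded, and the last integral tends to $a$.

(3) Suppose that $\xi\geq-b$ on $(0,x_0)$; the other case is symmetric.
Changing $\xi$ on $[x_0,\infty)$ to another integrable or bounded function alters $s\int_0^\infty e^{-sx}\xi(x)dx$ by $o(1)$.
So we may apply Karamata's Tauberian theorem \cite[Section XIII.5]{F1971} to the positive function $(\xi+b+1)1_{(0,x_0)}$.
It says that convergence of these Laplace means implies convergence of $\mu(x)$ as $x\to0$.
For $f\in H^\infty$ we have $J_f\geq0$, and so $\nu_f\geq0$.

(4) Apply (2) to $f-\lambda$, noting that $N_{f-\lambda}(w)=N_f(w+\lambda)$.
\end{proof}

\begin{remark}
Almost normality cannot be weakened here.
If $e^{-sT^*T}-e^{-sTT^*}\in S_1$ for a single $s>0$, then the holomorphic functional calculus for the logarithm shows that $[T^*,T]\in S_1$.
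\end{remark}

\section{Extension of the principal value formula to symbols of bounded variation}
Let $BV(\T)$ be the space of right-continuous functions on $\T$ with finite total variation $V(f)$.
For $f\in BV(\T)$, let $\Gamma_f$ be the closed curve obtained from $f$ by inserting the segment from $f(t-0)$ to $f(t)$ at each jump.
It is rectifiable, with length $V(f)$.
The same completion appears in the Gohberg-Krupnik Fredholm theory for piecewise continuous symbols (see \cite{BS2006}).

\begin{lemma}\label{BVcomm}
There is an absolute constant $c_0$ such that
$$\|[T_f,T_g]\|_1\leq c_0V(f)V(g)\qquad(f,g\in BV(\T)).$$
\end{lemma}

\begin{proof}
For $0<s<2\pi$, let $\chi_s$ be the indicator function of $[s,2\pi)\subset[0,2\pi)$.
We first show that $[T_{\chi_s},T_{\chi_t}]\in S_1$.
Let $\beta_s$ be the periodic function equal to $(s-\theta)/2\pi$ for $s\leq\theta<s+2\pi$.
It is smooth except for a unit jump at $s$, and $\chi_s-\beta_s+\beta_0$ is constant.
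So it is enough to consider $[T_{\beta_s},T_{\beta_t}]$ for distinct $s,t\in\T$.
Up to smooth summands, which are harmless by (\ref{semi}), $\beta_s$ and $\beta_t$ are bounded functions $a$ and $b$ with disjoint closed supports.
Choose $\psi\in C^\infty(\T)$ with $\psi a=a$ and $\psi b=0$.
Modulo $S_1$ we have $T_aT_b\equiv T_aT_\psi T_b\equiv T_aT_{\psi b}=0$, and likewise $T_bT_a\equiv0$.

If $\phi$ is an automorphism of $\D$, the unitary $h\mapsto(\phi')^{1/2}\,h\circ\phi$ of $L^2(\T)$ maps $H^2$ onto itself and conjugates $T_a$ to $T_{a\circ\phi}$ for every symbol $a$.
The automorphisms act transitively on positively oriented triples of boundary points.
Hence the finite number $c_0=\|[T_{\chi_s},T_{\chi_t}]\|_1$ is the same for all $0<s<t<2\pi$.

Let $f^{(n)}$ be the step function equal to $f(2\pi k/n)$ on $[2\pi k/n,2\pi(k+1)/n)$.
Then $f^{(n)}=f(0)+\sum_{k=1}^{n-1}\alpha_k\chi_{2\pi k/n}$ with $\sum_k|\alpha_k|\leq V(f)$, and similarly for $g$.
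By bilinearity,
$$\|[T_{f^{(n)}},T_{g^{(n)}}]\|_1\leq c_0V(f)V(g).$$
The step functions converge boundedly a.e., so these commutators converge strongly to $[T_f,T_g]$.
The trace norm is lower semicontinuous under strong convergence, and the estimate follows.
\end{proof}

\begin{theorem}\label{BV}
Let $f\in BV(\T)$.
Then $T_f$ is almost normal, $N_f=\wind(\Gamma_f,\cdot)$ a.e., and for every $s>0$,
\begin{equation}\label{heatBV}
\Tr(e^{-sT_f^*T_f}-e^{-sT_fT_f^*})=\frac{-1}{2\pi i}\int_0^\infty se^{-sx}\left(\int_{\Gamma_f\cap\{|w|^2>x\}}\frac{dw}{w}\right)dx.
\end{equation}
In particular,
\begin{equation}\label{pv}
\ind_WT_f=\frac{-1}{2\pi i}\lim_{\rho\to0}\int_{\Gamma_f\cap\{|w|>\rho\}}\frac{dw}{w}
\end{equation}
whenever the limit on the right exists.
For absolutely continuous $f$, the last integral is $\int_{\{|f|>\rho\}}f'(t)f(t)^{-1}dt$.
\end{theorem}

\begin{proof}
Almost normality follows from Lemma \ref{BVcomm}.
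Let $w\notin\Gamma_f$, and let $d>0$ be the distance from $w$ to $\Gamma_f$.
For $\tau\in\T$, let $K_\tau$ be the closed $d/2$-neighborhood of the segment $[f(\tau-0),f(\tau)]$, which may be a single point.
The set $K_\tau$ is convex and does not contain $w$.
There is an open arc $U_\tau\ni\tau$ on which the values of $f$ are within $d/4$ of this segment.
By compactness, we can divide $\T$ into finitely many closed arcs $I_j\subset U_{\tau_j}$ whose endpoints are points of continuity of $f$.

By convexity, the part of $\Gamma_f$ corresponding to $I_j$ lies in $K_{\tau_j}$.
So does $f_r(I_j)$ for $r$ close to $1$, because the mass outside $U_{\tau_j}$ of the Poisson kernel centered at a point of $I_j$ tends uniformly to $0$.
Parametrize the two loops so that corresponding parts are traversed simultaneously.
The linear homotopy between them avoids $w$, and hence $\wind(f_r,w)=\wind(\Gamma_f,w)$.
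As $|\Gamma_f|=0$, Theorem \ref{AP}(1) gives $N_f=\wind(\Gamma_f,\cdot)$ a.e.
The remaining assertions follow from Lemma \ref{circ} and Theorem \ref{Witten}.
\end{proof}

\begin{remark}
Theorem \ref{BV} contains (\ref{Izumi}), where the principal value is taken over symmetric intervals.
Under Izumi's assumptions, $|f|$ is strictly monotone on either side of each zero $t_j$.
For small $\rho$, the set $\{|f|\leq\rho\}$ is therefore a union of intervals $[t_j-\delta_j^-,t_j+\delta_j^+]$, and $\delta_j^+/\delta_j^-\to1$ as $\rho\to0$.
Since $f'(t)/f(t)$ is a constant multiple of $(t-t_j)^{-1}$ plus a bounded function near $t_j$, both principal values exist and they agree.

In general, symmetric intervals give the wrong answer.
Let $f\geq0$ be Lipschitz with a single zero, at which its one-sided slopes are nonzero and of different absolute values.
Then the symmetric principal value is nonzero, although $T_f$ is self-adjoint.
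\end{remark}

For symbols of bounded variation, the exceptional set in Theorem \ref{Witten}(4) becomes much smaller if we admit half-integers.

\begin{cor}
Let $f\in BV(\T)$.
For every $\lambda\in\C$ outside a set of one-dimensional Hausdorff measure zero, $\ind_W(T_f-\lambda)$ exists and belongs to $\frac12\Z$.
\end{cor}

\begin{proof}
By (\ref{Green}), the gradient of $\wind(f_r,\cdot)$ is a measure of total mass at most $V(f_r)\leq V(f)$.
Theorem \ref{AP}(2) then shows that $N_f$ is a function of bounded variation on $\C$.
We apply the Federer-Vol'pert theorem \cite[Theorem 3.78]{AFP2000}.
For every $\lambda$ outside a set of one-dimensional Hausdorff measure zero, it gives a line through $\lambda$ and numbers $a^\pm$, possibly equal, such that the means of $|N_f-a^\pm|$ over the two half-disks of radius $\rho$ at $\lambda$ tend to $0$ as $\rho\to0$.
As $N_f$ is integer-valued, $a^\pm\in\Z$.
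Theorem \ref{Witten}(2) gives $\ind_W(T_f-\lambda)=-(a^++a^-)/2$.
\end{proof}

\begin{example}
Let $f(t)=e^{int}b(t)$, where $n\in\Z$ and $b\geq0$ is absolutely continuous.
The integral of $b'/b$ over $\{b>\rho\}$ is that of the derivative of $\log\max\{b,\rho\}$ over $\T$, so it vanishes.
Hence
$$\ind_WT_f=-n\,m(\{b>0\}).$$
Every closed subset of $\T$ is the zero set of a smooth $b\geq0$.
Thus every real number is the Witten index of a Toeplitz operator with a $C^\infty$ symbol, which answers \cite[Problem 3.5]{I2025} affirmatively.
\end{example}

\begin{example}
Let $\alpha\in\R$ and $f(t)=e^{i\alpha t}$ for $0\leq t<2\pi$.
Then $\Gamma_f$ is a circular arc closed up by a chord.
If $\alpha\in\Z+\frac12$, the chord passes through $0$ and contributes nothing to (\ref{pv}), so $\ind_WT_f=-\alpha$.
Otherwise $-\ind_WT_f$ is the integer nearest to $\alpha$.
\end{example}

\section{The principal functions of Toeplitz operators}
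We finally show that Theorem \ref{AP} gives all the restrictions on $N_f$.

\begin{theorem}\label{realize}
A function $g$ on $\C$ is the principal function of an almost normal Toeplitz operator if and only if, up to a null set, it is integer-valued, integrable and compactly supported.
The symbol can always be chosen in $W_2^{1/2}(\T)\cap L^\infty(\T)$.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{AP}.
Conversely, let $g$ have the stated properties and vanish outside $\Delta=\{|w|<R_0\}$.
We have $g=\sum_{k\geq1}(1_{\{g\geq k\}}-1_{\{g\leq-k\}})$.
By the Vitali covering theorem, each of these level sets can be approximated in measure by a finite disjoint union of disks in $\Delta$.
So for any $\varepsilon>0$ there is a finite signed sum $g_1$ of indicator functions of such disks, of total area at most $\|g\|_{L^1}+\varepsilon$, with $\|g-g_1\|_{L^1}<\varepsilon$.
Repeating this for the remainders with $\varepsilon=2^{-n}$, we obtain an $L^1$-convergent expansion
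$$g=\sum_j\epsilon_j1_{D_j},\qquad\epsilon_j=\pm1,\qquad D_j=\{|w-w_j|<\rho_j\}\subset\Delta,\qquad\sum_j\rho_j^2<\infty.$$

The double integral in (\ref{energy}) shows that $\mathcal{E}$ is invariant under composition with automorphisms of $\D$.
Choose mutually disjoint arcs $I_j\subset\T$.
There is a smooth function $\psi_j:\T\to[0,1]$, supported in $I_j$ and equal to $1$ on a subarc $I_j'$, with $\mathcal{E}(\psi_j)\leq\rho_j^2$.
To see this, start with any such cutoff function, ignoring the bound.
Compose it with automorphisms so that the supports shrink to a point near which all the compositions equal $1$.
The resulting sequence is bounded in $W_2^{1/2}(\T)$ and tends to $0$ in $L^2(\T)$, so it tends weakly to $0$ in $W_2^{1/2}(\T)$.
By Mazur's lemma, some finite convex combination has the required bound.

Fix $\gamma\in C^\infty(\T)$, vanishing outside a half circle, that moves from $0$ to $1$ along the real axis, goes once around $\partial\D$ in the positive direction, and returns to $0$ along the real axis.
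Compose $\gamma$ with an automorphism to move its support into $I_j'$, and take the complex conjugate if $\epsilon_j=-1$.
Call the result $\gamma_j$, and put
$$u_j=w_j\psi_j+\rho_j\gamma_j.$$
The functions $u_j$ are smooth and uniformly bounded, and they have disjoint supports.
They satisfy
$$\wind(u_j,\cdot)=\epsilon_j1_{D_j}\ \text{a.e.},\qquad\mathcal{E}(u_j)\leq2(R_0^2+\mathcal{E}(\gamma))\rho_j^2.$$

Let $f=\sum_ju_j$ and $h_n=\sum_{j\leq n}u_j$.
The loop $h_n$ is a concatenation of loops based at $0$, so
$$\wind(h_n,\cdot)=\sum_{j\leq n}\epsilon_j1_{D_j}\longrightarrow g\qquad\text{in }L^1(\C).$$
For any $\zeta,\zeta'\in\T$, at most two of the differences $u_j(\zeta)-u_j(\zeta')$ are nonzero.
Hence $\mathcal{E}(f-h_n)\leq2\sum_{j>n}\mathcal{E}(u_j)\to0$.
Thus $f\in W_2^{1/2}(\T)\cap L^\infty(\T)$, and $h_n\to f$ both boundedly pointwise and in $W_2^{1/2}(\T)$.
By (\ref{Sob}), $T_f$ is almost normal and $\|C_{h_n}-C_f\|_1\to0$.
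Lemma \ref{cont} and (\ref{HHsmooth}) now show that $g$ is the principal function of $T_f$.
\end{proof}

\begin{example}
The Witten index may exist when neither the principal value nor the limit (\ref{disk}) does.
For $k\geq1$, let $x_k=2^{-k}$ and $\delta_k=x_k/(2k)$, and put
$$\xi=\sum_{k\geq1}k\left(1_{[x_k,x_k+\delta_k)}-1_{[x_k+\delta_k,x_k+2\delta_k)}\right).$$
By Theorem \ref{realize}, there is a symbol with $N_f(w)=\xi(|w|^2)$.
The mean of $N_f$ over the disk $|w|^2<x$ is $0$ for $x=x_k$, while it tends to $1/2$ along $x=x_k+\delta_k$.
On the other hand,
$$\left|s\int_0^\infty e^{-sx}\xi(x)dx\right|\leq\sum_{k\geq1}ks^2\delta_k^2e^{-sx_k}=\sum_{k\geq1}\frac{(sx_k)^2e^{-sx_k}}{4k}.$$
The right-hand side tends to $0$ as $s\to+\infty$, because each term does and $\sum_k(sx_k)^2e^{-sx_k}$ is bounded in $s$.
Thus $\ind_WT_f=0$.
So the one-sided bound in Theorem \ref{Witten}(3) cannot be dropped.
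\end{example}

We do not know whether the convergence in (\ref{nu}) also holds for almost every $\rho$.
This would follow from a positive answer to the next question.

\begin{problem}
Is $\sup_{r<1}|\wind(f_r,\cdot)|$ integrable whenever $T_f$ is almost normal?
Here the supremum at $w$ is taken over those $r$ with $w\notin f_r(\T)$.
\end{problem}

\end{document}
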